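# Specialization of the perverse Leray filtration for singular Higgs moduli spaces in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cataldo proved that, over $\mathbb C$, specialization is a filtered isomorphism on the cohomology and intersection cohomology of the Dolbeault moduli space, of its compactification, and of the boundary. In positive and mixed characteristic, filtered specialization was known for coprime rank and degree, where the moduli space is smooth. We prove it for Higgs bundles on curves for every rank, degree and residue characteristic. The main step is that, over the base ring itself, the moduli space is étale locally an affine quiver variety. We also remove the coprimality assumption from the cohomological Simpson correspondence of de Cataldo and Zhang.

## 1. Introduction

### 1.1 Setting

Let $R$ be a complete discrete valuation ring with maximal ideal $\mathfrak m_R$ and algebraically closed residue field $k$. Let $\bar K$ be an algebraic closure of its fraction field, and let $\ell$ be a prime invertible in $k$. Let $C/R$ be a smooth projective curve with geometrically connected fibres of genus $g\ge2$ and canonical bundle $\omega$. Fix $r\geq 1$ and $d\in\mathbb Z$.

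Let $M/R$ be the moduli space of semistable Higgs bundles of rank $r$ and degree $d$. The Hitchin morphism $h:M\to\mathbf A=\bigoplus_{i=1}^rH^0(\omega^i)$ is proper and $\mathbb G_m$-equivariant. Put
$$U=(M\times\mathbb A^1)\setminus(h^{-1}(0)\times 0),\qquad \overline M=U/\mathbb G_m,\qquad Z=\overline M\setminus M .$$
The scheme $\overline M$ is projective over $R$, and $h$ extends to a morphism $\bar h$ from $\overline M$ to the weighted projective space of $\mathbf A\times\mathbb A^1$ [dCZ1, §2].

For $f:X\to Y$ and a complex $F$ on $X$, the perverse Leray filtration on $H^*(X,F)$ consists of the images of the groups $H^*(Y,{}^p\tau_{\le a}Rf_*F)$. We use it for $h$, $\bar h$ and $\bar h|_Z$. A *filtered isomorphism* maps each step onto the corresponding step. Intersection cohomology starts in degree $0$.

### 1.2 Previous results

* Over $\mathbb C$, de Cataldo and Maulik [dCM] proved that specialization is a filtered isomorphism on the intersection cohomology of Dolbeault moduli spaces.
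* De Cataldo gave general criteria for filtered specialization [dC, Theorem 3.3.7]. He extended the result above to ordinary cohomology and to the triple $(Z,\overline M,M)$ [dC, Theorem 4.4.2]. His criteria assume that certain vanishing cycles are zero, and he verifies this using the homeomorphism of nonabelian Hodge theory. Positive characteristic is explicitly excluded from this application [dC, Remark 1.2.1].
* De Cataldo and Zhang [dCZ1, dCZ2] extended the method to discrete valuation rings of any characteristic. They obtained filtered specialization for $M$ when $\gcd(r,d)=1$, so that $M/R$ is smooth. They ask whether their results hold without coprimality, and write: "We are not sure what to expect in the singular case" [dCZ2, §1.3].
* Hansen and Scholze [HS] showed that perverse truncation behaves well over general bases for universally locally acyclic complexes. Here local acyclicity is exactly what has to be proved.
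* Fernandez Herrero and Zhang [FHZ1, FHZ2] treat singular moduli spaces in characteristic $p$. They compare connections of degree $pd$ on a curve with Higgs bundles of degree $d$ on its Frobenius twist.

Spreading out from characteristic zero reaches only the primes outside an unspecified finite set.

### 1.3 New results

**Theorem A.** *Let $r$, $d$ and the characteristic of $k$ be arbitrary. Let $X$ be $M$, $\overline M$ or $Z$. Let $\mathscr H$ be ordinary or intersection cohomology with coefficients in $\mathbb Q_\ell$.*

1. *The nearby cycles of the constant sheaf and of the intersection complex of $X_{\bar K}$ are canonically the constant sheaf and the intersection complex of $X_k$.*
2. *The specialization map $\mathscr H^*(X_k)\to\mathscr H^*(X_{\bar K})$ is defined, and it is a filtered isomorphism for the perverse Leray filtrations. For ordinary cohomology it is a ring isomorphism.*
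3. *The three specialization maps form an isomorphism between the Gysin sequences*
$$\cdots\to\mathscr H^{n-2}(Z)(-1)\to\mathscr H^n(\overline M)\to\mathscr H^n(M)\to\cdots$$
*of the two geometric fibres.*

*For $X=M$, parts 1 and 2 also hold with coefficients in $\mathbb F_\ell$.*

**Corollary.** *For a curve of genus $g\geq2$ over any algebraically closed field of characteristic different from $\ell$, these filtered groups depend, up to isomorphism, only on $(g,r,d)$ and the coefficients. In particular, they agree with those of a complex curve.*

For the next theorem we allow, more generally, $M$ to be the moduli space of semistable $t$-connections, where $t\in R$ satisfies
$$t\cdot \frac d{\gcd(r,d)}=0\quad\text{in }R. \tag{$*$}$$
A $t$-connection is an $R$-linear map $\nabla:E\to E\otimes\omega$ with $\nabla(fe)=f\nabla e+t\,e\otimes df$. Higgs bundles are the case $t=0$.

Let $x\in M(k)$ correspond to $\bigoplus_{i=1}^sE_i^{\oplus m_i}$, where the $E_i$ are stable, pairwise non-isomorphic, and of ranks $r_i$. Let $Q$ be the quiver with vertices $1,\dots,s$ and with $2\delta_{ij}+(2g-2)r_ir_j$ arrows from $j$ to $i$. It is the double of a quiver $Q^+$. Its preprojective algebra is
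$$\Pi=RQ/(\rho_0),\qquad \rho_0=\sum_{a\in Q^+}[a,a^*].$$
Let $Y=\operatorname{Rep}(\Pi,\mathbf m)/\!\!/\prod_iGL_{m_i}$, and let $y_0\in Y(k)$ be the class of the representation in which all arrows act by zero.

**Theorem B.** *Assume $(*)$. Then $\widehat{\mathcal O}_{M,x}\cong\widehat{\mathcal O}_{Y,y_0}$ as $R$-algebras. Hence $(M,x)$ and $(Y,y_0)$ have a common étale neighbourhood over $R$.*

Over fields of characteristic zero such local models are known from formality theorems [Si, BGV, Da]. Theorem B excludes no prime: it allows $p=2$ and $p\mid r$.

**Theorem C.** *Let $C$ be a curve of genus $g\ge2$ over an algebraically closed field of characteristic $p>0$. Suppose that $p$ divides $d/\gcd(r,d)$, for example that $d=0$. Then there are canonical isomorphisms*
$$\mathscr H^*(M_{\rm Dol}(C;r,d))\cong\mathscr H^*(M_{\rm dR}(C;r,d)).$$
*They are filtered isomorphisms for the Hitchin and de Rham–Hitchin morphisms. For ordinary cohomology they are ring isomorphisms.*

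The curve and the degree are the same on both sides. For $\gcd(r,d)=1$ this is the cohomological Simpson correspondence of [dCZ2].

Our results concern $GL_r$ and curves. Over $\mathbb C$, [dC] also treats other reductive groups and higher-dimensional varieties, which we do not consider.

### 1.4 Method and credit

We compute the noncommutative deformation algebra of the collection $(E_i)$, in the sense of Laudal [Lau]. A residue calculation shows that its defining relation is a sum of commutators. Such a relation can be put in the form $\rho_0$ without dividing by any integer. This is an integral version of the formal Darboux argument familiar for Calabi–Yau algebras (compare [BGV]).

It follows that every closed point of $M_k$ is, étale locally, the vertex of a cone over $R$. Nearby cycles at a vertex are computed by Springer's contraction principle; see [Ri] and [FHZ2] for related uses of it. The passage to $\overline M$ adapts the quotient argument of [dC, §4.1].

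We use the following standard facts [La, Theorem 1.1], [Al, Proposition 5.2.9]. The scheme $M$ is a GIT quotient: over an affine open subset of $M$, the moduli stack is $[\operatorname{Spec}D/GL_N]$ with $D$ of finite type over $R$, and the open subset is $\operatorname{Spec}D^{GL_N}$. Geometric points of $M$ correspond to polystable objects. The formation of $M$ commutes with flat base change. It commutes with arbitrary base change up to universal homeomorphism, which does not affect étale sheaves.

## 2. The deformation algebra

In §§2–3 we assume $(*)$, and we also allow $R=k$. The degree $d_i$ of $E_i$ is a multiple of $d/\gcd(r,d)$, so $td_i=0$ in $R$.

### 2.1 Set-up

Let $\mathbb H^n(i,j)$ be the hypercohomology on $C_k$ of the complex
$$\mathcal Hom(E_j,E_i)\to\mathcal Hom(E_j,E_i)\otimes\omega$$
given by the $t$-connections. The group $\mathbb H^1(i,j)$ classifies extensions of $E_j$ by $E_i$ on $C_k$. Write $\int$ for the trace map on $H^1(\omega)$. By Serre duality, cup product followed by $\int\operatorname{tr}$ is a perfect pairing $\mathbb H^n(i,j)\times\mathbb H^{2-n}(j,i)\to k$. Stability and Riemann–Roch therefore give
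$$\mathbb H^2(i,j)=0\ \ (i\ne j),\qquad {\textstyle\int}\operatorname{tr}:\mathbb H^2(i,i)\xrightarrow{\sim}k, \tag{2.1}$$
and $\dim\mathbb H^1(i,j)=2\delta_{ij}+(2g-2)r_ir_j$.

Let $P=R\langle\!\langle Q\rangle\!\rangle$ be the completed path algebra, with vertex idempotents $e_i$. Arrows from $j$ to $i$ lie in $e_iPe_j$. Let $\mathfrak n$ be the ideal generated by $\mathfrak m_R$ and the arrows, and give $P$ the $\mathfrak n$-adic topology. Let $k_i$ be the simple module at the vertex $i$.

Let $\mathcal C$ be the category of quasi-coherent sheaves on $C$ with a $t$-connection. These are modules over a noetherian sheaf of rings, so $\mathcal C$ is a locally noetherian abelian category. Let $\mathcal S\subset\mathcal C$ be the full subcategory of finite iterated extensions of the $E_i$. Its objects need not be killed by $\mathfrak m_R$. Since $\operatorname{Hom}(E_i,E_j)=\delta_{ij}k$, the category $\mathcal S$ is closed under kernels and cokernels, and its simple objects are the $E_i$.

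By Gabriel's theorem on length categories [Ga, IV.4], there are a basic pseudocompact $R$-algebra $A$ and an $R$-linear equivalence
$$\Phi:\{\text{discrete left $A$-modules of finite length}\}\xrightarrow{\sim}\mathcal S.$$
Extensions of simple modules that are killed by $\mathfrak m_R$ are classified by the groups $\mathbb H^1(i,j)$. Lifting dual bases gives a presentation
$$A=P/I,\qquad I\ \text{closed},\qquad I\subset\mathfrak n^2+\mathfrak m_RP,$$
with $\Phi(k_i)=E_i$.

**Proposition 2.1.** *The presentation can be chosen so that $I$ is the closed ideal generated by $\rho_0$.*

The proof occupies the rest of this section.

### 2.2 Obstructions are sums of commutators

A *test algebra* is a quotient $B$ of $P$ by an open ideal contained in $\mathfrak n$. A *deformation over $B$* is an object $\mathcal E\in\mathcal C$ with an $R$-linear right $B$-action, flat over $B$, together with isomorphisms $\mathcal E\otimes_Bk_i\cong E_i$. If $B$ is a quotient of $A$, exactness of $\Phi$ shows that $\Phi(B)$ is a deformation and that
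$$\Phi(N)=\Phi(B)\otimes_BN \tag{2.2}$$
for finite $B$-modules $N$.

Lift the vector bundle underlying $E_i$ to a vector bundle $V_i$ on $C$. This is possible because $C$ is a curve and $R$ is complete. Choose a section $c\in C(R)$, and put $U_0=C\setminus c$. Choose an affine neighbourhood $U_1$ of $c$ on which the $V_i$ are trivial and $c$ is cut out by a function $z$. Put $U_{01}=U_0\cap U_1$ and
$$V_B=\bigoplus_iV_i\otimes_Re_iB,\qquad \mathfrak E_B=\mathcal End_B(V_B)=\bigoplus_{i,j}\mathcal Hom(V_j,V_i)\otimes_Re_iBe_j .$$

On each affine set $U_\alpha$, any deformation is isomorphic to $V_B$ as a sheaf with $B$-action. Indeed, by projectivity the given isomorphism modulo $\mathfrak n$ lifts to a map from $V_B$. That map is bijective by flatness and nilpotence.

Consider *triples* $(\gamma,D_0,D_1)$ of the following kind. The element $\gamma\in\mathfrak E_B(U_{01})$ is congruent to $1$ modulo $\mathfrak n$. Each $D_\alpha$ is a $B$-linear $t$-connection on $V_B|_{U_\alpha}$ lifting the given one. Deformations are described by the triples whose *defect*
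$$o=\gamma D_1\gamma^{-1}-D_0\in\Gamma(U_{01},\mathfrak E_B\otimes\omega)$$
vanishes.

Define $\operatorname{Tr}:\mathfrak E_B\to\mathcal O_C\otimes_RB$ by $u\otimes b\mapsto\operatorname{tr}(u)\otimes b$ on the summands with $i=j$, and by zero on the others. Let $[B,B]$ be the $R$-span of the commutators. Then $\operatorname{Tr}(uv)\equiv\operatorname{Tr}(vu)$ modulo $[B,B]$.

Let $B'\to B$ be a surjection of test algebras whose kernel $J$ satisfies $\mathfrak nJ=J\mathfrak n=0$. Lift the triple of a deformation over $B$ to a triple over $B'$. Its defect $o'$ is a Čech $2$-cocycle for $\bigoplus\mathbb H^2(i,j)\otimes e_iJe_j$. Changing the lift changes $o'$ by an arbitrary coboundary. By (2.1), the deformation lifts to $B'$ if and only if
$$\operatorname{ob}={\textstyle\int}\operatorname{Tr}(o')\in\bigoplus_ie_iJe_i$$
vanishes. This obstruction is functorial in the extension $B'\to B$.

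**Lemma 2.2.** *For every triple over a test algebra $B$, one has $\int\operatorname{Tr}(o)\in[B,B]$.*

*Proof.* Choose ordinary connections on the $V_i|_{U_\alpha}$, taking the trivial ones on $U_1$. They induce connections $\nabla^\alpha$ on $V_B|_{U_\alpha}$. Write $D_\alpha=t\nabla^\alpha+\theta_\alpha$ with $\theta_\alpha\in\Gamma(U_\alpha,\mathfrak E_B\otimes\omega)$. Then
$$o=(\gamma\theta_1\gamma^{-1}-\theta_0)+t(\nabla^1-\nabla^0)-t\,(d\gamma)\gamma^{-1}.$$

Modulo commutators, the trace of the first term is the coboundary $\operatorname{Tr}\theta_1-\operatorname{Tr}\theta_0$. The cocycle $\nabla^1-\nabla^0$ represents the Atiyah classes of the $V_i$. So the second term contributes $\pm\sum_i td_ie_i=0$.

For the third term, recall that $\int$ is, up to sign, the residue along $c$. Write $\gamma=1+\nu$. Here $\nu$ is a Laurent series in $z$ with coefficients in a nilpotent ideal of a matrix algebra. Then
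$$(d\gamma)\gamma^{-1}=\sum_{n\ge0}(-1)^n\nu'\nu^n\,dz,$$
and the sum is finite. It suffices to show that $\operatorname{Res}(\nu'\nu^ndz)$ is a sum of commutators.

This residue is a universal noncommutative polynomial over $\mathbb Z$ in the coefficients of $\nu$. So we may take those coefficients to be free generators of a free ring $L$. Modulo $[L,L]$,
$$(n+1)\operatorname{Res}(\nu'\nu^ndz)\equiv\operatorname{Res}\,d(\nu^{n+1})=0 .$$
The group $L/[L,L]$ is free abelian on cyclic words, so we may cancel $n+1$. ∎

### 2.3 Proof of Proposition 2.1

**Step 1: the obstructions span the relations.** For $n\ge2$ put
$$B_n=P/(I+\mathfrak n^n),\qquad B_n'=P/(\mathfrak nI+I\mathfrak n+\mathfrak n^{n+1}).$$
There are surjections $B_n'\to B_{n+1}\to B_n$. The kernel $I_n$ of the first is the image of $I$. The kernel of $B'_n\to B_n$ is killed by $\mathfrak n$ on both sides. Let $\sum_i\operatorname{ob}_{n,i}$, with $\operatorname{ob}_{n,i}\in e_iB'_ne_i$, be the obstruction to lifting $\Phi(B_n)$ to $B'_n$. Since $\Phi(B_n)$ lifts to $B_{n+1}$, each $\operatorname{ob}_{n,i}$ lies in $I_n$.

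We claim that these elements span $I_n$. Let $B''$ be the quotient of $B'_n$ by their span. Then $\Phi(B_n)$ lifts to a deformation $\mathcal E''$ over $B''$, and $\mathcal E''\in\mathcal S$.

The $(A,B'')$-bimodule $W=\Phi^{-1}(\mathcal E'')$ is flat over $B''$, and $W\otimes_{B''}B_n\cong B_n$ as bimodules. So $W$ is free of rank one over $B''$. A generator lifting $1$ gives an $R$-algebra map $A\to B''$ lifting $A\to B_n$.

This map is surjective, because it is surjective modulo $\mathfrak n^2+\mathfrak m_RP$. It also kills $\mathfrak n^{n+1}$. Hence $B''$ has length at most that of $B_{n+1}$. The surjection $B''\to B_{n+1}$ is therefore bijective, which proves the claim.

**Step 2: the quadratic term.** Modulo $\mathfrak m_R$, the extension $B_2'\to B_2$ is $kQ/\mathfrak n^3\to kQ/\mathfrak n^2$. The deformation over $kQ/\mathfrak n^2$ is given by
$$\gamma=1+\sum_a\gamma_a\otimes a,\qquad D_\alpha=\nabla+\sum_a\theta_{\alpha,a}\otimes a,$$
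where $\nabla$ is the given $t$-connection on $\bigoplus E_i$. The cocycles $\xi_a=(\gamma_a,\theta_{0,a},\theta_{1,a})$ represent a basis of $\bigoplus\mathbb H^1(i,j)$. Over $kQ/\mathfrak n^3$, the same formulas have defect
$$\sum_{a,b}(\gamma_a\theta_{1,b}-\theta_{0,a}\gamma_b)\otimes ab .$$
Up to sign, the coefficient of $ab$ is the cup product $\xi_a\cup\xi_b$. So $\sum_i\operatorname{ob}_{2,i}\equiv\sum c_{ab}\,ab$ modulo $\mathfrak m_R$, where $(c_{ab})$ is the invertible matrix of the Serre pairing. Since every vertex carries loops, each $\operatorname{ob}_{2,i}$ is nonzero.

By functoriality, $I_n\to I_2$ sends $\operatorname{ob}_{n,i}$ to $\operatorname{ob}_{2,i}$. By Step 1 it is therefore bijective. Choose $\rho_i\in e_iIe_i$ lifting $\operatorname{ob}_{2,i}$. Then $\rho_i$ lifts $\operatorname{ob}_{n,i}$ for every $n$, and so
$$I\subset\sum_i R\rho_i+\mathfrak nI+I\mathfrak n+\mathfrak n^{n+1}.$$
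Iterating this inclusion shows that the $\rho_i$ generate $I$ as a closed ideal.

**Step 3: the relation is a sum of commutators.** Let $\mathcal K$ be the closure of $[P,P]$. It consists of the series whose components of each path length lie in $[RQ,RQ]$. By Lemma 2.2,
$$\sum_i\rho_i\in[P,P]+\mathfrak nI+I\mathfrak n+\mathfrak n^{n+1}\quad\text{for all }n .$$
Modulo commutators, $u\rho_iv\equiv(e_ivue_i)\rho_i$. So $\sum_i\rho_i$ lies in the closure of
$$\mathcal K+\sum_i(e_i\mathfrak ne_i)\rho_i.$$
This submodule is already closed, being a continuous image of an inverse limit of $R$-modules of finite length. Hence $\sum_i(e_i-u_i)\rho_i\in\mathcal K$ for some $u_i\in e_i\mathfrak ne_i$.

The element $e_i-u_i$ is a unit of $e_iPe_i$. Replace $\rho_i$ by $(e_i-u_i)\rho_i$. Then $\rho=\sum_i\rho_i$ lies in $\mathcal K$ and generates $I$ as a closed ideal. Its quadratic term modulo $\mathfrak m_R$ is unchanged.

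**Step 4: normal form.** A combination of closed paths that lies in $[RQ,RQ]$ is a combination of differences between a closed path and a rotation of it. So $\rho$ has no terms of length $0$ or $1$. Each homogeneous component of $\rho$ has the form $\sum_{a\in Q}[a,x_a]$, where $x_a$ runs in the direction opposite to $a$.

In particular, the quadratic term of $\rho$ is an alternating tensor over $R$. It is nondegenerate by Step 2. Choose dual bases for the arrows between distinct vertices, and a symplectic basis for the loops at each vertex. The quadratic term becomes $\rho_0$.

Suppose that, for some $n\ge3$,
$$\rho=\rho_0+\sum_{a\in Q^+}\bigl([a,x_a]+[y_a,a^*]\bigr)+(\text{terms of length}>n),$$
with $x_a,y_a$ of length $n-1$. The automorphism $a\mapsto a-y_a$, $a^*\mapsto a^*-x_a$ of $P$ preserves $\mathcal K$. It sends $\rho$ to $\rho_0$ plus terms of length greater than $n$. The successive automorphisms converge to one that sends $\rho$ to $\rho_0$. ∎

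## 3. Proof of Theorem B

The automorphism group of $\bigoplus E_i^{\oplus m_i}$ need not be linearly reductive. We therefore compare the two stacks along the whole fibres over $x$ and $y_0$, and use no slice theorem.

Let $T$ be an $R$-algebra of finite type in which $\mathfrak m_R$ is nilpotent. Define two groupoids.

* $\mathcal M(T)$ consists of the semistable families on $C_T$ for which $\operatorname{Spec}T\to M$ has image in $\{x\}$.
* $\mathcal Y(T)$ consists of the $\Pi\otimes_RT$-modules $N$, with $e_iN$ projective of rank $m_i$ over $T$, for which $\operatorname{Spec}T\to Y$ has image in $\{y_0\}$.

The last condition says that the closed fibres of $N$ are nilpotent representations. Equivalently, a power of $\mathfrak n$ kills $N$. Indeed, if the closed fibres are nilpotent, then paths of length $\sum m_i$ map $N$ into $\operatorname{Nil}(T)N$. By Proposition 2.1, such an $N$ is an $A$-module.

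**Lemma 3.1.** *Formula (2.2) defines an equivalence $\mathcal Y(T)\to\mathcal M(T)$, compatible with base change in $T$.*

*Proof.* Let $\operatorname{Ind}\mathcal S\subset\mathcal C$ consist of the directed unions of objects of $\mathcal S$. Objects of $\mathcal S$ are noetherian. So $\Phi$ extends to an exact, fully faithful functor from all discrete $A$-modules to $\mathcal C$, with essential image $\operatorname{Ind}\mathcal S$. This image is closed under kernels and colimits.

It is also closed under extensions. Let $F$ be an extension of $F''$ by $F'=\bigcup F'_\beta$, with $F'_\beta\in\mathcal S$. Taking preimages, we may assume $F''\in\mathcal S$. Choose a noetherian subobject $G\subset F$ that surjects onto $F''$. For large $\beta$ we have $G\cap F'\subset F'_\beta$. Then $G+F'_\beta$ is an extension of $F''$ by $F'_\beta$, and these subobjects exhaust $F$.

We view sheaves on $C_T$ as sheaves on $C$ with a $T$-action. If $N\in\mathcal Y(T)$, then $\Phi(N)|_{U_\alpha}\cong\bigoplus V_i\otimes_Re_iN$. So $\Phi(N)$ is a vector bundle on $C_T$. Its closed fibres have the Jordan–Hölder factors $E_i$ with multiplicities $m_i$. Thus we obtain a fully faithful functor $\mathcal Y(T)\to\mathcal M(T)$. It commutes with base change by (2.2).

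Conversely, let $\mathcal F\in\mathcal M(T)$. Consider the class of $T$-modules $L$ with $\mathcal F\otimes_TL\in\operatorname{Ind}\mathcal S$. As $\mathcal F$ is $T$-flat, this class is closed under kernels, colimits and extensions.

Let $\kappa$ be a residue field of $T$. Then $\mathcal F\otimes_T\bar\kappa$ is an iterated extension of objects $E_i\otimes_k\bar\kappa$, and these are direct sums of copies of $E_i$. So the class contains $\bar\kappa$, and hence its direct summand $\kappa$.

The injective hull of $T/\mathfrak p$ is a union of $T_{\mathfrak p}$-modules of finite length. So the class contains every injective $T$-module. It then contains $T$, which is the kernel of a map between injective modules.

Thus $\mathcal F=\Phi(N)$ for a discrete $A$-module $N$. By full faithfulness, $T$ acts on $N$. For finite $T$-modules $L$ we have $\Phi(N\otimes_TL)=\mathcal F\otimes_TL$, so $N$ is $T$-flat.

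Finally, $N$ is the directed union of the submodules $TN_\beta$, where $N_\beta$ runs over the $A$-submodules of finite length. Since $\mathcal F$ is coherent on $C_T$, we have $N=TN_\beta$ for some $\beta$. So $N$ is finite projective over $T$ and is killed by a power of $\mathfrak n$. The closed fibres show that $e_iN$ has rank $m_i$. ∎

We use the following theorem of van der Kallen [vdK]. Let a reductive group scheme $\mathsf G$ over a noetherian ring act on an algebra $D$ of finite type. Then each $H^n(\mathsf G,D)$ is a noetherian $D^{\mathsf G}$-module. Applying this to the square-zero extension $D\oplus L$ shows that $H^n(\mathsf G,L)$ is finite over $D^{\mathsf G}$ for every finite equivariant $D$-module $L$.

**Lemma 3.2.** *In this situation, for every ideal $\mathfrak m\subset D^{\mathsf G}$, the $\mathfrak m$-adic completion of $D^{\mathsf G}$ is $\varprojlim_n(D/\mathfrak m^nD)^{\mathsf G}$.*

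*Proof.* We follow Grothendieck's proof of the theorem on formal functions. There are exact sequences
$$0\to D^{\mathsf G}/(\mathfrak m^nD)^{\mathsf G}\to(D/\mathfrak m^nD)^{\mathsf G}\to K_n\to0,$$
where $K_n=\ker\bigl(H^1(\mathsf G,\mathfrak m^nD)\to H^1(\mathsf G,D)\bigr)$.

A choice of generators of $\mathfrak m$ makes $\bigoplus\mathfrak m^nD$ a finite graded module over a polynomial ring $D[y_1,\dots,y_b]$ with invariant variables. So $\bigoplus(\mathfrak m^nD)^{\mathsf G}$ and $\bigoplus K_n$ are finite over $D^{\mathsf G}[y_1,\dots,y_b]$. Say both are generated in degrees at most $n_0$, and let $n\geq n_0$.

The first finiteness statement gives $\mathfrak m^n\subset(\mathfrak m^nD)^{\mathsf G}\subset\mathfrak m^{n-n_0}$. The second shows that the image of $K_{2n}\to K_n$ lies in $\mathfrak m^nK_n=0$. Now pass to the limit. ∎

*Proof of Theorem B.* Call a *function on $\mathcal M$* a rule that assigns an element of $T$ to each isomorphism class in $\mathcal M(T)$, compatibly with base change. Take a presentation $[\operatorname{Spec}D/GL_N]$ over an affine neighbourhood of $x$, and let $\mathfrak m$ be the ideal of $x$. Then $\mathcal M(T)$ is the union of the $T$-points of the stacks $[\operatorname{Spec}(D/\mathfrak m^nD)/GL_N]$.

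By descent, the ring of functions on $\mathcal M$ is $\varprojlim(D/\mathfrak m^nD)^{GL_N}$. By Lemma 3.2 this is $\widehat{\mathcal O}_{M,x}$. In the same way, the ring of functions on $\mathcal Y$ is $\widehat{\mathcal O}_{Y,y_0}$. Lemma 3.1 identifies the two rings. Artin approximation [Ar, Corollary 2.6] gives the common étale neighbourhood. ∎

Put $\Delta(r)=2+(2g-2)r^2$. Let $\lambda(x)=\sum_i\Delta(r_i)$, which is the number of loops of $Q$.

**Corollary 3.3.**

1. *The stable locus is smooth over $R$, of relative dimension $\Delta(r)$.*
2. *The set $\{x\in M(k):\lambda(x)\le b\}$ lies in a closed subset of dimension at most $b$. If $x$ is not stable, then $\lambda(x)<\Delta(r)$.*
3. *The geometric fibres of $Y$ and $M$ have pure dimension $\Delta(r)$. The stable locus is dense in each geometric fibre of $M$.*

*Proof.* We apply Theorem B over $R$, over $k$ and over $\bar K$.

(1) At a stable point, $Y=\mathbb A^{\Delta(r)}$.

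(2) The points of a fixed type $(r_i,m_i)_i$ lie in the image of the direct sum morphism from the product of the stable moduli spaces of ranks $r_i$. By (1), this product has dimension $\sum\Delta(r_i)$. There are finitely many types. The last assertion follows from $\Delta(a+b)>\Delta(a)+\Delta(b)$ for $a,b\ge1$.

(3) Put $\mathsf p(\beta)=1-\sum_i\beta_i^2+\sum_{(j\to i)\in Q^+}\beta_i\beta_j$. Crawley-Boevey [CB, Theorem 1.2] proves the following over any algebraically closed field. Suppose that $\mathbf m$ is a positive root, and that $\mathsf p(\mathbf m)>\sum\mathsf p(\beta^{(j)})$ for every decomposition of $\mathbf m$ into two or more positive roots. Then $\operatorname{Rep}(\Pi,\mathbf m)$ is irreducible of dimension $\sum m_i^2-1+2\mathsf p(\mathbf m)$, and its general point is a simple module.

In our case $\mathbf m$ lies in the fundamental region, so it is a root. Also $2\mathsf p(\beta)=\Delta(\sum\beta_ir_i)$, so the inequality holds. The quotient is therefore irreducible of dimension $2\mathsf p(\mathbf m)=\Delta(r)$. The assertions about $M$ follow from Theorem B and (2). ∎

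## 4. Nearby cycles

Let $\Lambda$ be $\mathbb F_\ell$ or $\mathbb Q_\ell$. Let $\bar R$ be the integral closure of $R$ in $\bar K$. For a separated $R$-scheme $X$ of finite type, consider
$$X_k\xrightarrow{\ i\ }X_{\bar R}\xleftarrow{\ j\ }X_{\bar K},\qquad\Psi=i^*Rj_* .$$
The functor $\Psi$ preserves bounded constructible complexes and is perverse $t$-exact. It commutes with Verdier duality, proper direct image and smooth pullback [Il, §4], [HS].

Restriction to the closed fibre gives a map
$$\operatorname{res}:H^*(X_{\bar K},F)=H^*(X_{\bar R},Rj_*F)\to H^*(X_k,\Psi F).$$
When it is bijective, specialization for the extension $Rj_*F$ is defined, and it is $\operatorname{res}^{-1}$. If $\Lambda\to\Psi\Lambda$ is an isomorphism, then $Rj_*\Lambda=\Lambda$. In that case this is the usual specialization map, and it is multiplicative.

### 4.1 Cones

A *cone* is the spectrum $Y$ of a finitely generated, nonnegatively graded algebra whose degree zero part is the base ring. It has a vertex section $\sigma$ and an action $\operatorname{act}:\mathbb A^1\times Y\to Y$ of the multiplicative monoid. The Hitchin base and the quiver varieties of Theorem B are cones.

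Call a complex $G$ on a $\mathbb G_m$-scheme *homogeneous* if its pullbacks under the action and the projection are isomorphic. Constant sheaves and intersection complexes are homogeneous. The action and the projection are smooth of the same relative dimension. So homogeneity is preserved by equivariant direct and inverse images and by perverse truncation.

**Lemma 4.1** (contraction principle). *Let $Y$ be a cone over $k$, $\bar K$ or $\bar R$, and let $G$ be homogeneous. Then restriction from $R\Gamma(Y,G)$ to the stalk of $G$ at the closed point of the vertex section is an isomorphism.*

*Proof.* The base is strictly henselian, so the statement holds for $\sigma_*\sigma^*G$. We may therefore assume that $\sigma^*G=0$.

Then $\operatorname{act}^*G$ vanishes on $0\times Y$. So it is isomorphic to the extension by zero of $\operatorname{pr}^*G$ from $\mathbb G_m\times Y$. By homotopy invariance, $R\Gamma(\mathbb A^1\times Y,\operatorname{pr}^*G)\to R\Gamma(0\times Y,G)$ is an isomorphism. Hence $R\Gamma(\mathbb A^1\times Y,\operatorname{act}^*G)=0$.

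The identity of $R\Gamma(Y,G)$ factors through this complex, by pulling back and then restricting to $1\times Y$. So $R\Gamma(Y,G)=0$. ∎

**Proposition 4.2.** *Let $Y$ be a cone over $R$.*

1. *If $G$ is homogeneous on $Y_{\bar K}$, then the stalk of $\Psi G$ at the vertex of $Y_k$ is canonically the stalk of $G$ at the vertex of $Y_{\bar K}$.*
2. *Let $f:X\to Y$ be proper and $\mathbb G_m$-equivariant, and let $F$ be homogeneous on $X_{\bar K}$. Then $\operatorname{res}$ is a filtered isomorphism for the perverse Leray filtrations.*

*The conclusion of part 2 also holds for any proper $f$ and any $F$ if $Y$ is proper over $R$ instead of being a cone.*

*Proof.* Lemma 4.1 over $\bar R$ and over $\bar K$ identifies both stalks in part 1 with $R\Gamma(Y_{\bar R},Rj_*G)=R\Gamma(Y_{\bar K},G)$.

Lemma 4.1 over $\bar R$ and over $k$ shows that $\operatorname{res}$ is bijective for every homogeneous $G$ on $Y_{\bar K}$. If $Y$ is proper, it is bijective for every $G$ by proper base change. Apply this to $Rf_*F$ and to all its truncations ${}^p\tau_{\le a}Rf_*F$. Part 2 follows, because $\Psi\,{}^p\tau_{\le a}Rf_*F={}^p\tau_{\le a}Rf_*\Psi F$. ∎

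Unlike the non-proper criteria of [dC, Theorem 3.3.7], part 2 needs no local constancy hypothesis on the direct image to the base.

### 4.2 The moduli space

For a variety of pure dimension $n$, put $\mathcal I=IC[-n]$. There is a canonical map $\Lambda\to\mathcal I$, which is an isomorphism on a dense open subset.

Let $X/R$ have geometric fibres of the same pure dimension. Call $X$ *$\Psi$-regular* if the following two conditions hold:

* the map $\Lambda\to\Psi\Lambda$ is an isomorphism;
* there is an isomorphism $\mathcal I_{X_k}\to\Psi\mathcal I_{X_{\bar K}}$ compatible with the maps from $\Lambda$.

The second isomorphism is unique, and its compatibility can be checked on a dense open subset. The reason is that maps $\mathcal I\to\mathcal I$ and $\Lambda\to\mathcal I$ are determined by their restrictions to such a subset.

**Theorem 4.3.** *Under $(*)$, the moduli space $M$ is $\Psi$-regular.*

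*Proof.* Let $x\in M(k)$, and let $Y$ be its local model from Theorem B. Nearby cycles and intersection complexes are compatible with étale pullback. By Proposition 4.2(1), the map $\Lambda\to(\Psi\Lambda)_x$ is an isomorphism. This holds at every closed point, so $\Lambda\cong\Psi\Lambda$.

Put $\Delta=\Delta(r)$ and $\mathcal P=\Psi(IC_{M_{\bar K}})$. This is a self-dual perverse sheaf. By Corollary 3.3, it equals $\Lambda[\Delta]$ on the stable locus, which is dense. By Proposition 4.2(1),
$$\mathcal P_x\cong(IC_{Y_{\bar K}})_0,$$
where $0$ is the vertex.

The additive group $\mathbb G_a^{\lambda(x)}$ acts on $Y_{\bar K}$ by adding scalars to the loops, since this does not change $\rho_0$. The translates of the vertex are pairwise non-isomorphic semisimple modules. So the orbit of the vertex has dimension $\lambda(x)$. The stalks of $IC_{Y_{\bar K}}$ along this orbit are all isomorphic.

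Suppose that $x$ is not stable and that $\mathcal H^n(\mathcal P)_x\ne0$. We claim that $\lambda(x)<-n$. Necessarily $n\ge-\Delta$. If $n>-\Delta$, the claim follows from the support condition $\dim\operatorname{supp}\mathcal H^n(IC_{Y_{\bar K}})<-n$. If $n=-\Delta$, it is the inequality in Corollary 3.3(2).

By Corollary 3.3(2), the part of the support of $\mathcal H^n(\mathcal P)$ outside the stable locus has dimension less than $-n$, for every $n$. By self-duality the same holds for the Verdier dual of $\mathcal P$. These two conditions characterize the intermediate extension from the stable locus [BBD, 1.4.24]. Hence $\mathcal P=IC_{M_k}$. ∎

Take $t=0$. Theorem 4.3, together with Proposition 4.2(2) applied to $h$, proves parts 1 and 2 of Theorem A for $X=M$, with either choice of coefficients.

## 5. The compactification and the boundary

In this section $t=0$, $\Lambda=\mathbb Q_\ell$, and $F$ stands for $\mathbb Q_\ell$ or $\mathcal I$. Let $w$ be the coordinate on $\mathbb A^1$, and put $U_Z=U\cap\{w=0\}$, so that $Z=U_Z/\mathbb G_m$. The schemes $U$ and $U_Z$ are open in $M\times\mathbb A^1$ and in $M$ respectively. So both are $\Psi$-regular.

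**Factoring the quotient.** Put $N=r!$ and factor the affine quotient map as
$$U\xrightarrow{\ \pi\ }U'=U/\mu_N\xrightarrow{\ q\ }\overline M .$$
The coordinates of $\mathbf A\times\mathbb A^1$ have weights dividing $N$, and they have no common zero on $U$. So, locally over $\overline M$, we have $U=\operatorname{Spec}D$, where $D$ is $\mathbb Z$-graded and has a unit $u$ of degree $N$. Then $U'=\operatorname{Spec}D_0[u^{\pm1}]$. Thus $q$ is a $\mathbb G_m$-torsor, and $\pi$ is finite.

Let $\Gamma=\mu_N(\bar K)$. After a finite extension of $R$ we may assume that $\Gamma=\mu_N(R)$. The reduction map $\Gamma\to\mu_N(k)$ is surjective. So the geometric fibres of $\pi$ are $\Gamma$-orbits over both $k$ and $\bar K$, even when $\mu_N$ is not étale.

On each of the two geometric fibres it follows that
$$q^*F_{\overline M}=F_{U'}=(\pi_*F_U)^\Gamma. \tag{5.1}$$
For the constant sheaf, check this on stalks. For $\mathcal I$, finite direct image commutes with intermediate extension. So the identity follows from the constant case over a dense open subset. The same formula holds for $Z$ and $U_Z$.

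**Parts 1 and 2 of Theorem A.** The functor $\Psi$ commutes with $q^*$, with $\pi_*$, and with the projector $|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. The isomorphism $F_{U_k}\cong\Psi F_{U_{\bar K}}$ is $\Gamma$-equivariant by uniqueness. Hence (5.1) gives
$$q^*F_{\overline M_k}\cong q^*\Psi F_{\overline M_{\bar K}},$$
compatibly with the maps from $\mathbb Q_\ell$.

For the constant sheaf this descends because $q$ is surjective. For $\mathcal I$ it descends because $q^*[1]$ is fully faithful on perverse sheaves [BBD, 4.2.5]. Thus $\overline M$ is $\Psi$-regular, and so is $Z$ by the same argument. The proper case of Proposition 4.2 gives part 2.

**Part 3.** Let $a:Z\to\overline M$ be the inclusion. The section $w^N$ of the line bundle $\bar h^*\mathcal O(N)$ vanishes exactly along $Z$. Let
$$\varepsilon\in H^2_{Z}(\overline M_{\bar R},\mathbb Q_\ell(1))$$
be $1/N$ times its Kummer class.

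On each geometric fibre, $F_U$ is pulled back from $M$. So its restriction to $U_Z$ is $F_{U_Z}$. By relative purity, the class of $w$ identifies its exceptional restriction with $F_{U_Z}(-1)[-2]$. Both kinds of restriction commute with $\pi_*$, with $\Gamma$-invariants and with $q^*$. So (5.1) gives, on each geometric fibre,
$$a^*F_{\overline M}=F_Z,\qquad\varepsilon:F_Z(-1)[-2]\xrightarrow{\sim}a^!F_{\overline M}.$$
This turns the long exact sequence for cohomology with supports in $Z$ into the Gysin sequence.

Put $\widetilde F=Rj_*F_{\overline M_{\bar K}}$. The base change map $a^*\widetilde F\to Rj_*F_{Z_{\bar K}}$ is an isomorphism. Indeed, on the closed fibre it is an endomorphism of $F_{Z_k}$ compatible with the map from $\mathbb Q_\ell$, so it is the identity.

The long exact sequence with supports for $\widetilde F$ is defined over $\bar R$. So is the cup product
$$\varepsilon:H^{n-2}(Z_{\bar R},a^*\widetilde F)(-1)\to H^n_Z(\overline M_{\bar R},\widetilde F).$$
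Restriction to $\bar K$ identifies these data with the Gysin sequence of the generic fibre. Restriction to $k$ maps them to the Gysin sequence of the closed fibre, by the three maps $\operatorname{res}$. This proves part 3 and completes the proof of Theorem A. ∎

*Proof of the Corollary.* The filtered groups do not change under extension of algebraically closed fields. The moduli stack $\mathcal M_g$ is smooth over $\mathbb Z$, and $\mathcal M_{g,\mathbb Q}$ is irreducible.

Let $C_0/k$ be a curve of genus $g$. Its universal deformation ring is a power series ring over $W(k)$, or over $k$ in characteristic zero. Embed this ring, by a local homomorphism, into a complete discrete valuation ring with algebraically closed residue field. The closed fibre of the resulting curve is a field extension of $C_0$. Its geometric generic fibre is a field extension of the geometric generic curve of $\mathcal M_{g,\mathbb Q}$. Theorem A thus compares every curve with this one curve. ∎

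## 6. Proof of Theorem C

Let $M_{\rm Hod}\to\mathbb A^1_k$ be the moduli space of semistable $t$-connections on $C$, where $t$ is the coordinate on $\mathbb A^1_k$. We use the following facts from [dCZ1, §2.2], which hold for all $r$ and $d$.

* The Hodge–Hitchin morphism $f:M_{\rm Hod}\to Y=\mathbf A'\times\mathbb A^1$ is proper and $\mathbb G_m$-equivariant. Here $\mathbf A'$ is an affine space with positive weights and $t$ has weight one. So $Y$ is a cone over $k$.
* Over $t=1$, the morphism $f$ is the de Rham–Hitchin morphism. Over $t\neq0$, it is the product of that morphism with $\mathbb G_m$.
* Over $t=0$, it is the Hitchin morphism, up to universal homeomorphisms of source and target.

The hypothesis on $d$ is condition $(*)$ for $R=k[[t]]$. By Corollary 3.3, $M_{\rm Hod}$ has pure dimension $\Delta(r)+1$ and has no component inside $\{t=0\}$. Let $F$ be $\mathbb Q_\ell$ or $\mathcal I$ on $M_{\rm Hod}$.

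**Vanishing cycles.** We claim that $F|_{t=0}\to\Psi F$ is an isomorphism. For $\mathbb Q_\ell$ this is Theorem 4.3.

For $\mathcal I$, the standard description of intermediate extension across $\{t=0\}$ identifies $F|_{t=0}[\Delta(r)]$ with the inertia invariants of the perverse sheaf $\Psi F[\Delta(r)]$. By Theorem 4.3, this perverse sheaf is the intersection complex of the fibre. Inertia acts trivially on it, because it does so over the dense stable locus. This proves the claim. It also shows that $F$ restricts to $\mathcal I$ on the fibre $t=0$.

Fix $a$ and put $G={}^p\tau_{\le a+1}Rf_*F$. This complex is homogeneous. By properness of $f$ and $t$-exactness of vanishing cycles, it has no vanishing cycles along $t=0$.

For $b=0,1$, let $Y_b$ be the fibre over $t=b$. Then
$$G|_{Y_b}={}^p\tau_{\le a}Rf_*(F|_{t=b}).$$
For $b=0$ this follows from $t$-exactness of $\Psi$. For $b=1$ it follows from the product structure. It therefore suffices to show that, for every $a$, both restriction maps
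$$H^*(Y_0,G)\leftarrow H^*(Y,G)\to H^*(Y_1,G)$$
are bijective. The left one is bijective by Lemma 4.1, applied to $Y$ and to $Y_0$.

**The restriction to $Y_1$.** Let $u:Y^\circ=\{t\ne0\}\to Y$ be the inclusion. Trivialize Tate twists, and let $\kappa\in H^1(\mathbb G_m,\mathbb Q_\ell)$ be the Kummer class. Consider the map of homogeneous complexes
$$(1,\kappa):G\oplus G[-1]\to Ru_*u^*G .$$
The stalk of the target at the vertex is the cohomology of the inertia group with values in $(\Psi G)_0$. We have $(\Psi G)_0=G_0$, with trivial action. So the map is an isomorphism on this stalk. By Lemma 4.1,
$$H^*(Y^\circ,G)=H^*(Y,G)\oplus\kappa\,H^{*-1}(Y,G).$$

On the other hand, the action identifies $Y^\circ$ with $Y_1\times\mathbb G_m$, and it identifies $G|_{Y^\circ}$ with the pullback of $G|_{Y_1}$. By the Künneth formula, restriction $H^*(Y^\circ,G)\to H^*(Y_1,G)$ is surjective with kernel $\kappa H^*(Y^\circ,G)$. Since $\kappa^2=0$, this kernel is $\kappa H^*(Y,G)$. Hence $H^*(Y,G)\to H^*(Y_1,G)$ is bijective.

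For $F=\mathbb Q_\ell$, the resulting isomorphism is built from restriction maps, so it is multiplicative. ∎
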